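\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ab}{{\rm Ab}}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\RMod}{R\mbox{-}{\rm Mod}}
\newcommand{\Rmod}{R\mbox{-}{\rm mod}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Local isomorphisms and universal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Barbieri-Viale and Prest
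that a quiver $D$ has a universal representation in an abelian category
$\Ab(D)$, and that every representation of $D$ in an abelian category factors
universally through a faithful exact functor. We define $\Ab(D)$ as the abelian
category generated by the evaluation functors on representations of $D$, and we
get its universal property from one diagram chase. The theorems of Freyd and
Nori are consequences.
\end{abstract}

\maketitle

\section*{Introduction}

Nori's effective motives are obtained by applying a general statement about
quivers to the singular homology of pairs of varieties, see \cite{HMS}. The
statement is that a representation $T$ of a quiver $D$ by finitely generated
modules over a commutative Noetherian ring factors, in a universal way, as a
representation in an abelian category $\cC(T)$ followed by a faithful exact
functor. Nori assembles $\cC(T)$ from the endomorphism algebras of $T$ on finite
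subquivers. Caramello, in \cite{BVCL}, obtains it from regular logic, with no
finiteness assumption. Barbieri-Viale and Prest \cite{BVP} allow any abelian
category as the target, and their result is the following.\\

\noindent{\bf Theorem.} {\it Let $D$ be a quiver.

{\rm (1)} There are an abelian category $\Ab(D)$ and a representation
$\Delta:D\to\Ab(D)$ such that every representation $T$ of $D$ in an abelian
category $\cA$ equals $F\Delta$ for an exact functor $F:\Ab(D)\to\cA$. This
functor is unique up to a unique isomorphism restricting to the identity of $T$.

{\rm (2)} The functor $F$ is the composite of a Serre quotient
$\pi:\Ab(D)\to\cA(T)$ and a faithful exact functor $F_T:\cA(T)\to\cA$. Thus
$F_T\tilde T=T$, where $\tilde T=\pi\Delta$. Suppose that $S$ is a
representation in an abelian category $\cB$, that $G:\cB\to\cA$ is faithful and
exact, and that $GS\cong T$. Then there is a faithful exact functor
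$F_S:\cA(T)\to\cB$ with $F_S\tilde T=S$ and $GF_S\cong F_T$. It is unique up to
a unique isomorphism restricting to the identity of $S$.}\\

The functors in the statement fit together as follows.
$$\xymatrix@C=3.5pc{
& \Ab(D)\ar@{>>}[d]^{\pi}\ar[dr]^{F} & \\
D\ar[ur]^{\Delta}\ar[r]^-{\tilde T}\ar[dr]_{S}
& \cA(T)\ar[r]^-{F_T}\ar@{.>}[d]^{F_S} & \cA\\
& \cB\ar[ur]_{G} & }$$

The difficulty lies in part (1), which is Freyd's theorem on free abelian
categories \cite[4.1]{F} in the case of a path algebra. Besides the logical
approach, we know of three proofs; the introduction of \cite{S} surveys them.
Freyd finds the category inside a product of abelian categories. An argument of
this type has to cut the class of all targets down to a set, and then to select
a subcategory of the product for which extensions are unique. Adelman \cite{Ad}
uses composable pairs of morphisms modulo homotopy, verifies the abelian axioms
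by matrix calculations, and proves uniqueness by means of projective and
injective objects; see also \cite{Po}. The third proof, the one followed in
\cite{BVP}, uses finitely presented functors on finitely presented modules
\cite{Gr,K,Be,Pr}. There one shows that these functors form an abelian category,
defines $F$ through two layers of projective presentations, and checks that the
result is well defined and exact.

The proof below needs none of these steps. We take for $\Ab(D)$ the full abelian
subcategory generated by the evaluations $M\mapsto M_d$ in a category of
functors on module-valued representations, so there are no axioms to verify. If
$\Theta$ is such a functor, $F\Theta$ should be the value of $\Theta$ at $T$.
Although $\Theta$ cannot be applied to $T$, it can be applied to
${\rm Hom}(a,T)$ for each object $a$ of $\cA$, and we characterise $F\Theta$ by
a natural map
$$\Theta({\rm Hom}(a,T))\longrightarrow{\rm Hom}(a,F\Theta)$$
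which is bijective up to replacing $a$ by an object mapping epimorphically onto
it. Maps of this kind have a universal property, which makes $F$ a functor. They
also pass to homology, and this one chase gives the existence of $F\Theta$, the
exactness of $F$ and, when $T=\Delta$, the key to uniqueness. The only result we
quote in the proof is the universal property of a Serre quotient, for part (2).

Several ingredients are borrowed. That the free abelian category can be viewed
as a category of functors on all modules is known, see \cite{Pr} and
\cite[\S2.1]{BVP}; what we offer is a different route to its universal property.
The two lemmas of Section \ref{secloc} are elementary fragments of the theory of
sheaves for the topology of epimorphisms, see \cite{Ga} and
\cite[Tag 05PN]{St}, and they are proved in the manner of Mac Lane's calculus of
members \cite[VIII.4]{ML}. The idea of restricting along
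$a\mapsto{\rm Hom}(a,T)$ and then working locally comes from the theory of
classifying toposes \cite{MM}. The passage from (1) to (2) is that of
\cite{BVP}.\\

Section 1 contains the proof of the Theorem, over any commutative ring of
coefficients. In Section 2 we read off the theorems of Nori and Freyd.

\subsection*{Notation}
We fix a commutative ring $R$. Abelian categories, and functors between them,
are $R$-linear; for $R=\Z$ this gives the Theorem as stated, and for general $R$
its $R$-linear variant. We write $(a,b)$ for the module of morphisms from $a$ to
$b$. Quivers and Hom sets are small, but categories may be large, and
collections of functors on them are formed in a larger universe. A
\emph{complex} has three terms, and its \emph{homology} is taken at the middle
one.

\section{Construction of the universal representation}

We first define $\Ab(D)$ and prove two lemmas on presheaves. We then construct
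$F$, show that it is unique, and pass to the quotient.

\subsection{Functors on representations}\label{secfun}
Let $\Rep$ be the category of representations of $D$ in $\RMod$. Consider the
functors $\Rep\to\RMod$ which commute with filtered colimits. Since filtered
colimits of modules are exact, these functors form an abelian category, with
finite direct sums, kernels and cokernels computed objectwise. The condition on
colimits serves only to keep the Hom sets small: a representation is the
directed union of its finitely generated subrepresentations, so a natural
transformation is determined by a set of its components.

A vertex $d$ gives such a functor, $\Delta_d(M)=M_d$, and an arrow
$\alpha:d\to d'$ gives a morphism $\Delta_\alpha:\Delta_d\to\Delta_{d'}$ with
components $M_\alpha$. Distinct vertices give distinct functors.

Define $\Ab(D)$ to be the smallest full subcategory which contains every
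$\Delta_d$ and is closed under isomorphisms, finite direct sums and homology of
complexes. Kernels and cokernels are instances of homology, so $\Ab(D)$ is
abelian and exactness in it is objectwise. It is skeletally small, being
obtained from a set of objects in countably many steps. We have a representation
$\Delta:D\to\Ab(D)$. To prove a property of the objects of $\Ab(D)$
\emph{by induction} will mean to check that it holds for the $\Delta_d$ and
passes to finite direct sums and to homology.

By a \emph{presheaf} on an abelian category $\cA$ we mean a functor
$\cA^{\rm op}\to\RMod$. Let $T$ be a representation of $D$ in $\cA$. For
$a\in\cA$, the modules $(a,T_d)$ form an object $(a,T)$ of $\Rep$, which is
contravariant in $a$. So each $\Theta\in\Ab(D)$ determines a presheaf
$$\Theta_T:\ a\longmapsto\Theta((a,T)).$$
The assignment $\Theta\mapsto\Theta_T$ commutes with finite direct sums and
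homology, as these are objectwise on both sides, and $(\Delta_d)_T=(-,T_d)$.

\subsection{Local isomorphisms}\label{secloc}
Let $P$ be a presheaf on $\cA$. For $x\in P(a)$ and $p:a'\to a$ we write
$xp\in P(a')$ for the restriction of $x$ along $p$. A morphism of presheaves
$u:P\to(-,e)$ is a \emph{local isomorphism} if:
\begin{itemize}
\item[(a)] whenever $u(x)=0$, we have $xp=0$ for some epimorphism $p$;
\item[(b)] for every $z:a\to e$, we have $zp=u(x)$ for some epimorphism $p$ and
some element $x$ of $P$.
\end{itemize}
We say that something holds \emph{locally} if it holds after restricting the
elements concerned along an epimorphism. Epimorphisms compose, so this can be
done several times in succession. In particular, a finite direct sum of local
isomorphisms is a local isomorphism: treat the summands one after another.
Since a pullback of an epimorphism is an epimorphism, we also have:
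\begin{itemize}
\item[($*$)] a morphism $z:a\to e$ which factors through the image of
$g:e'\to e$ factors locally through $g$.
\end{itemize}

\begin{lemma}\label{univ}
Let $u:P\to(-,e)$ be a local isomorphism, $H:\cA\to\cB$ an exact functor, $b$ an
object of $\cB$, and $\phi:P\to(H-,b)$ a morphism of presheaves. There is a
unique $g:He\to b$ such that $\phi(y)=g\circ H(u(y))$ for all elements $y$ of
$P$.
\end{lemma}

\begin{proof}
If $u(y)=0$ then $yp=0$ for an epimorphism $p$. So $\phi(y)\circ Hp=0$, and
$\phi(y)=0$ because $Hp$ is an epimorphism. Thus $\phi(y)$ depends only on
$u(y)$.

Applying (b) to $1_e$, choose $x$ such that $q=u(x)$ is an epimorphism, and let
$k$ be the kernel of $q$. Then $u(xk)=0$, so $\phi(x)\circ Hk=0$. As $Hq$ is a
cokernel of $Hk$, there is a unique $g$ with $\phi(x)=g\circ Hq$. For arbitrary
$y$, ($*$) gives an epimorphism $p$ and a morphism $w$ with $u(y)p=qw$, that is,
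$u(yp)=u(xw)$. Hence
$$\phi(y)\circ Hp=\phi(x)\circ Hw=g\circ H(qw)=g\circ H(u(y))\circ Hp,$$
and we cancel $Hp$.
\end{proof}

\begin{lemma}\label{chase}
Suppose that in the commutative diagram
$$\xymatrix{P'\ar[r]^{f}\ar[d]_{u'} & P\ar[r]^{f'}\ar[d]_{u} & P''\ar[d]_{u''}\\
(-,e')\ar[r]^{g} & (-,e)\ar[r]^{g'} & (-,e'')}$$
the rows are complexes and the vertical maps are local isomorphisms. Let
$h=\ker g'/\im g$, formed in $\cA$. Then the induced map
$$\bar u:\ker f'/\im f\longrightarrow(-,h)$$
is a local isomorphism. Here $\bar u[x]$ is the composite of
$u(x):a\to\ker g'$ with the projection $\ker g'\to h$.
\end{lemma}

\begin{proof}
(a) Suppose $\bar u[x]=0$, so that $u(x)$ factors through $\im g$. Locally
$u(x)=gw$ by ($*$), and locally $w=u'(x')$. Then $u(x-f(x'))=0$, so locally
$x=f(x')$, that is, $[x]=0$.

(b) Let $z:a\to h$. Locally $z$ lifts to some $w:a\to\ker g'\subseteq e$ by
($*$), and locally $w=u(x)$. Then $u''(f'(x))=g'w=0$, so locally $f'(x)=0$, and
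now $z=\bar u[x]$.
\end{proof}

\subsection{The exact extension}
Fix a representation $T$ of $D$ in an abelian category $\cA$.

\begin{prop}\label{exist}
There are an exact functor $F:\Ab(D)\to\cA$ with $F\Delta=T$ and local
isomorphisms $u_\Theta:\Theta_T\to(-,F\Theta)$, natural in $\Theta$, which are
the identity when $\Theta=\Delta_d$.
\end{prop}

\begin{proof}
Call $\Theta$ \emph{good} if there is a local isomorphism from $\Theta_T$ to a
representable presheaf. For each good $\Theta$ choose one,
$u_\Theta:\Theta_T\to(-,F\Theta)$, taking the identity of $(-,T_d)$ for
$\Theta=\Delta_d$. Let $f:\Theta\to\Theta'$ be a morphism between good objects.
By Lemma \ref{univ}, with $H$ the identity, there is a unique
$Ff:F\Theta\to F\Theta'$ such that $u_{\Theta'}\circ f_T=(-,Ff)\circ u_\Theta$.
By this uniqueness, $F$ is an $R$-linear functor on the full subcategory of good
objects, and $F\Delta=T$.

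Finite direct sums of good objects are good. Let $\Xi$ be the homology of a
complex of good objects, and let $h$ be the homology of its image under $F$.
Lemma \ref{chase} gives a local isomorphism $\Xi_T\to(-,h)$. So $\Xi$ is good,
and by induction all objects are good. Moreover, if $\Xi=0$ then $1_h$ is
locally zero by (b), so $h=0$. Hence $F$ is exact.
\end{proof}

\subsection{Uniqueness of the extension}
When $T=\Delta$, the local isomorphisms can be written down.

\begin{lemma}\label{taut}
There are local isomorphisms $c_\Theta:\Theta_\Delta\to(-,\Theta)$ of presheaves
on $\Ab(D)$, natural in $\Theta$, which are the identity when $\Theta=\Delta_d$.
\end{lemma}

\begin{proof}
Let $X\in\Ab(D)$ and $M\in\Rep$. Evaluation at an element $x\in X(M)$ is a
morphism of representations
$$\hat x:(X,\Delta)\to M,\qquad (s:X\to\Delta_d)\longmapsto s_M(x)\in M_d.$$
For $t\in\Theta_\Delta(X)=\Theta((X,\Delta))$ define $c_\Theta(t):X\to\Theta$ by
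$$c_\Theta(t)_M(x)=\Theta(\hat x)(t).$$
Since $\hat x$ is linear in $x$ and natural in $M$, this is a natural
transformation, hence a morphism of the full subcategory $\Ab(D)$. The formula
is linear in $t$ and natural in $X$ and $\Theta$. For $\Theta=\Delta_d$ its
right side is $t_M(x)$, so $c_{\Delta_d}$ is the identity.

By naturality in $\Theta$, the map $c$ at a direct sum is the direct sum of the
maps $c$ at the summands, and $c$ at the homology of a complex is the induced
map of Lemma \ref{chase}. So every $c_\Theta$ is a local isomorphism, by
induction.
\end{proof}

\begin{prop}\label{unique}
Let $F$ be as in Proposition \ref{exist} and let $H:\Ab(D)\to\cA$ be exact.
Every morphism of representations $\gamma:H\Delta\to T$ extends uniquely to a
natural transformation $\eta:H\to F$. If $\gamma$ is invertible then so is
$\eta$.
\end{prop}

\begin{proof}
For $X\in\Ab(D)$, the rule $(s:X\to\Delta_d)\mapsto\gamma_d\circ Hs$ is a
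morphism of representations $(X,\Delta)\to(HX,T)$. Applying $\Theta$, and then
$u_\Theta$, we get
$$\phi_\Theta:\ \Theta((X,\Delta))\longrightarrow\Theta((HX,T))
\longrightarrow(HX,F\Theta),$$
natural in $X$ and $\Theta$. By Lemmas \ref{taut} and \ref{univ} there is a
unique $\eta_\Theta:H\Theta\to F\Theta$ such that
$$\phi_\Theta(t)=\eta_\Theta\circ H(c_\Theta(t))\quad\text{for all }t.$$
For $f:\Theta\to\Theta'$, both $Ff\circ\eta_\Theta$ and
$\eta_{\Theta'}\circ Hf$ give $\phi_{\Theta'}(f_\Delta(t))$ when composed with
$H(c_\Theta(t))$, so they are equal by the uniqueness in Lemma \ref{univ}. Thus
$\eta$ is natural. Taking $\Theta=X=\Delta_d$ and $t$ the identity gives
$\eta_{\Delta_d}=\gamma_d$.

Exact functors commute with finite direct sums and homology. So, by induction, a
natural transformation $H\to F$ which is zero on every $\Delta_d$ is zero, and
one which is invertible on every $\Delta_d$ is invertible. This proves the
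remaining assertions.
\end{proof}

\subsection{Proof of the Theorem}
Part (1) is Proposition \ref{exist} together with Proposition \ref{unique} for
$\gamma$ the identity.

For part (2) we recall the following from \cite[III.1]{Ga}. If $\cS$ is a Serre
subcategory of a skeletally small abelian category $\cC$, there are an abelian
category $\cC/\cS$ and an exact functor $\pi:\cC\to\cC/\cS$ which is the
identity on objects and whose kernel is $\cS$. Every exact functor on $\cC$
which vanishes on $\cS$ factors uniquely through $\pi$, by an exact functor.
Every morphism of $\cC/\cS$ is a composite of morphisms $\pi(f)$ and inverses of
such. By this last property, natural transformations $K\pi\to K'\pi$ are the
same as natural transformations $K\to K'$, and $K$ is $R$-linear if $K\pi$ is.

Let $\ker F$ be the Serre subcategory of objects sent to zero by $F$. Put
$\cA(T)=\Ab(D)/\ker F$ and write $F=F_T\pi$. The exact functor $F_T$ kills no
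nonzero object, hence, as it preserves images, no nonzero morphism. So it is
faithful, and $F_T\tilde T=F\Delta=T$.

Now let $S$ and $G$ be as in the statement, and let $E:\Ab(D)\to\cB$ be the
exact extension of $S$ given by Proposition \ref{exist}. By Proposition
\ref{unique}, the given isomorphism $GS\cong T$ extends uniquely to an
isomorphism $GE\cong F$. Since $G$ is faithful, $\ker E=\ker F$. Therefore
$E=F_S\pi$ with $F_S$ exact and, as before, faithful. We have
$F_S\tilde T=E\Delta=S$, and $GE\cong F$ descends to $GF_S\cong F_T$. Finally,
if $K:\cA(T)\to\cB$ is exact, then by Proposition \ref{unique} any isomorphism
$K\tilde T\cong S$ extends uniquely to $K\pi\cong E$, that is, to
$K\cong F_S$.\qed

\section{The theorems of Nori and Freyd}

The first of these results is a special case of the Theorem, and the second is
given by the same proof.

\subsection{Nori's category}
For a representation by modules, the extension $F$ is evaluation.

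\begin{cor}
Let $T$ be a representation of $D$ in $\RMod$, or in the category $\Rmod$ of
finitely generated modules with $R$ Noetherian. Then $F\Theta\cong\Theta(T)$
naturally in $\Theta$, so that
$$\cA(T)=\Ab(D)/\{\Theta:\Theta(T)=0\}.$$
In the second case $\cA(T)$ is equivalent to Nori's category $\cC(T)$.
\end{cor}

\begin{proof}
The functor $\Theta\mapsto\Theta(T)$ is an exact extension of $T$ with values in
$\RMod$. So is $F$, followed if necessary by the exact inclusion of $\Rmod$.
They are isomorphic by part (1) of the Theorem. For $\cA=\Rmod$, part (2) is the
universal property which characterises $\cC(T)$.
\end{proof}

\subsection{Preadditive categories}
Nothing in Section 1 depends on the absence of relations among the arrows of
$D$.

\begin{cor}[Freyd]
A small preadditive category $\cR$ has a fully faithful additive functor
$\Delta$ to an abelian category $\Ab(\cR)$ such that every additive functor from
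$\cR$ to an abelian category extends along $\Delta$ to an exact functor,
uniquely up to isomorphism.
\end{cor}

\begin{proof}
Take $R=\Z$ and read ``additive functor on $\cR$'' for ``representation of $D$''
in Section 1. Both $\Delta$ and the $(a,T)$ are again representations in this
sense, so Propositions \ref{exist} and \ref{unique} hold with the same proofs.
By the Yoneda lemma $\Delta_d$ is represented by $\cR(d,-)$, and a second
application gives $(\Delta_d,\Delta_{d'})\cong\Delta_{d'}(\cR(d,-))=\cR(d,d')$.
\end{proof}

\end{document}
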